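\documentclass[a4paper]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\D}{\mathbb{D}}
\newcommand{\wco}{W_{\psi,\varphi}}
\newcommand{\Bl}{\mathcal{B}}
\newcommand{\gr}{\mathfrak{g}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Approximation numbers on BMOA]{The approximation numbers of a weighted composition operator on BMOA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the approximation numbers of every bounded weighted composition operator $f\mapsto\psi(f\circ\varphi)$ on $BMOA$, up to absolute constants in size and index. They are given by an extremal problem for finite Blaschke products, and they are equivalent to the Gelfand and Kolmogorov numbers. For composition operators we deduce an explicit criterion for the approximation numbers to lie in $\ell^p$ and, for univalent symbols, a geometric formula.
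\end{abstract}

\maketitle

\section{Introduction}

Let $\psi$ be an analytic function on the unit disc $\D$ and let $\varphi\colon\D\to\D$ be analytic. The weighted composition operator with these symbols is
\begin{align*}
(\wco f)(z)=\psi(z)f(\varphi(z)),\quad z\in\D,
\end{align*}
and for $\psi=1$ it is the composition operator $C_\varphi$. In this paper we determine how well $\wco$, acting on $BMOA$, can be approximated by operators of a prescribed finite rank. Nothing is assumed about the symbols except that the operator is bounded.

We write $m$ for normalized Lebesgue measure on $\partial\D$ and $\|\cdot\|_p$ for the norm of the Hardy space $H^p$. For $a\in\D$ put $\sigma_a(z)=(a-z)/(1-\overline az)$ and $T[f,a]=f\circ\sigma_a-f(a)$. The space $BMOA$ consists of those $f\in H^2$ for which
$$\|f\|_*=\sup_{a\in\D}\|T[f,a]\|_2<\infty,$$
and it is normed by $\|f\|=|f(0)|+\|f\|_*$. Its basic theory can be found in \cite{gar} and \cite{gir}.

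Compact composition operators on $BMOA$ have been characterized in several ways; see \cite{BCM}, \cite{smith}, \cite{WZZ} and \cite{LNST}. To state the results on weighted operators, let
$$\varphi_a=\sigma_{\varphi(a)}\circ\varphi\circ\sigma_a,\qquad L(w)=\log\frac{2}{1-|w|^2},$$
and let $\alpha(a)=|\psi(a)|\|\varphi_a\|_2$ and $\beta(a)=L(\varphi(a))\|T[\psi,a]\|_2$. Laitila \cite{lai} proved that
\begin{align}\label{eq_norm}
\|\wco\|\asymp|\psi(0)|L(\varphi(0))+\sup_{a\in\D}\alpha(a)+\sup_{a\in\D}\beta(a).
\end{align}
Building on \cite{col} and \cite{GLL}, Laitila and Lindstr\"om \cite{LL} showed that the distance from a bounded $\wco$ to the compact operators satisfies
\begin{align}\label{eq_ess}
\|\wco\|_e\asymp\limsup_{n\to\infty}\|\psi\varphi^n\|_*+\limsup_{|\varphi(a)|\to1}\beta(a).
\end{align}
Later work deals with weak compactness \cite{LLN} and with the essential norm of a difference of composition operators \cite{SZ}.

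The essential norm does not distinguish one compact operator from another. The usual finer measures are the approximation, Gelfand and Kolmogorov numbers, which for a bounded operator $W$ on $BMOA$ are
\begin{align*}
a_n(W)&=\inf\{\|W-R\|:\operatorname{rank}R<n\},\\
c_n(W)&=\inf\{\|W|_E\|:\operatorname{codim}E<n\},\\
d_n(W)&=\inf\Big\{\sup_{\|f\|\le1}\operatorname{dist}(Wf,E):\dim E<n\Big\}.
\end{align*}
Here $R$ is a bounded operator and $E$ is a closed subspace. One has $c_n,d_n\le a_n$; see \cite{pin}. Since $a_1(W)=\|W\|$ and $\lim c_n(W)\le\|W\|_e\le\lim a_n(W)$, the estimates \eqref{eq_norm} and \eqref{eq_ess} concern the two ends of these sequences.

On Hardy and Bergman spaces the approximation numbers of composition operators have been studied systematically, beginning with Li, Queff\'elec and Rodr\'iguez-Piazza \cite{LQR1}; see also \cite{LQR2}, \cite{QS}, \cite{LQR4} and, for weighted operators, \cite{LLQR}. In these works upper bounds come from Blaschke products and lower bounds from interpolating sequences, and the two are matched for regular symbols. The limit of $a_n^{1/n}$ is known on many spaces \cite{LQR3}, \cite{pou}. Earlier, Fisher and Micchelli \cite{FM} and Fisher and Stessin \cite{FS} had expressed the widths of Hardy classes on compact subsets of $\D$ through extremal Blaschke products.

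We know of no corresponding results on $BMOA$, where there are new obstacles. Multiplication by a Blaschke product is far from isometric: by \eqref{eq_norm}, multiplication by $z^n$ has norm of order $\log n$. The oscillation $\|T[\wco f,a]\|_2$ depends on values of $f$ far from $\varphi(a)$. Finally, the logarithmic factor in $\beta$ must be replaced by one that depends on the rank. We show that a single formula nevertheless holds for all symbols and all ranks.

The notation $x\lesssim y$ means that $x\le Cy$ with an absolute constant $C$, and $x\asymp y$ means that $x\lesssim y$ and $y\lesssim x$. For non-increasing sequences we write $(x_n)\sim(y_n)$ if there is an absolute integer $\kappa$ such that
$$x_{\kappa n}\lesssim y_n\quad\text{and}\quad y_{\kappa n}\lesssim x_n\quad\text{for all }n\ge1.$$
This relation determines a sequence of power decay up to a bounded factor. It determines a sequence such as $\exp(-c\sqrt n)$ up to the value of $c$.

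Let $\Bl_n$ be the set of non-constant Blaschke products of degree at most $n$. For $B\in\Bl_n$ put $\psi_B=\psi\cdot(B\circ\varphi)$ and
\begin{align*}
M(B)=|\psi_B(0)|L\big(B(\varphi(0))\big)&+\sup_{a\in\D}|\psi_B(a)|\|\varphi_a\|_2\\
&+\sup_{a\in\D}L\big(B(\varphi(a))\big)\|T[\psi_B,a]\|_2.
\end{align*}
Note that $L$ is evaluated at $B(\varphi(a))$ and not at $\varphi(a)$. Our main results are the following two theorems.

\begin{theorem}\label{thm1}
If $\wco$ is bounded on $BMOA$, then
\begin{align*}
\big(a_n(\wco)\big)\sim\big(c_n(\wco)\big)\sim\big(d_n(\wco)\big)\sim\Big(\inf_{B\in\Bl_n}M(B)\Big).
\end{align*}
\end{theorem}

For composition operators only the middle term of $M(B)$ is needed.

\begin{theorem}\label{thm2}
For every analytic $\varphi\colon\D\to\D$,
\begin{align*}
\big(a_{n+1}(C_\varphi)\big)\sim\Big(\inf_{B\in\Bl_n}\,\sup_{a\in\D}|B(\varphi(a))|\,\|\varphi_a\|_2\Big).
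\end{align*}
\end{theorem}

We give three corollaries. The first is free of extremal problems. Let $\rho(z,w)=|\sigma_z(w)|$, let $d=\log\frac{1+\rho}{1-\rho}$ be the hyperbolic metric, and fix a maximal set $\{\zeta_j\}\subset\D$ whose points have mutual hyperbolic distances at least $1$. With $\sup\emptyset=0$, define
$$\gamma_j=\sup\{\|\varphi_a\|_2:d(\varphi(a),\zeta_j)\le1\},$$
and let $\gamma_n^*=\inf\{t\ge0:\#\{j:\gamma_j>t\}<n\}$ be the non-increasing rearrangement.

\begin{corollary}\label{cor_lp}
For $0<p<\infty$, we have $(a_n(C_\varphi))\in\ell^p$ if and only if $(\gamma_j)\in\ell^p$. If $\varphi$ is non-constant and $\gamma_n^*\le C\gamma_{2n}^*$ for some $C$ and all $n$, then $a_n(C_\varphi)/\gamma_n^*$ is bounded and bounded away from zero.
\end{corollary}

The second makes quantitative Smith's geometric compactness criterion \cite{smith} for univalent symbols.

\begin{corollary}\label{cor_univ}
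If $\varphi$ is univalent and $G=\varphi(\D)$, then
\begin{align*}
\big(a_{n+1}(C_\varphi)\big)\sim\Big(\inf_{B\in\Bl_n}\,\sup_{w\in G}|B(w)|\frac{\operatorname{dist}(w,\partial G)}{1-|w|}\Big),
\end{align*}
where the distance is Euclidean.
\end{corollary}

For instance, power cusps give decay of type $\exp(-c\sqrt n)$; see Example \ref{ex_cusp}. On $H^2$ the cusp map of \cite{LQR2} has the faster decay $\exp(-cn/\log n)$. The third corollary says that the decay on $H^2$ is never slower. It is a weighted and quantitative form of the theorem of Bourdon, Cima and Matheson \cite{BCM} that compactness of $C_\varphi$ passes from $BMOA$ to $H^2$.

\begin{corollary}\label{cor_h2}
If $\wco$ is bounded on $BMOA$ and $\varphi(0)=0$, then it is bounded on $H^2$, and for $n\ge1$,
$$a_{67n}(\wco\colon H^2\to H^2)\lesssim a_n(\wco\colon BMOA\to BMOA).$$
\end{corollary}

Section \ref{sec_prel} collects the tools. Theorem \ref{thm1} is proved in Section \ref{sec_thm1}, and Theorem \ref{thm2} and the corollaries are proved in Section \ref{sec_thm2}.

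\section{Preliminary results}\label{sec_prel}

We shall use the elementary inequalities
\begin{align}\label{eq_hyp}
\e^{-d}\le1-\rho^2\le4\e^{-d},\qquad\text{and}\qquad\log(1/\rho)\le4\e^{-d}\ \text{ if }d\ge1.
\end{align}
The first lemma lists known facts. For parts (i)--(iv), which include the John--Nirenberg inequality and Fefferman's duality theorem, see \cite{gar} or \cite{gir}. Part (v) is the refined Littlewood inequality \cite[Prop.~2.3]{lai}, applied to $T[f,\varphi(a)]$ and $\varphi_a$.

\begin{lemma}\label{lem_known}
Let $f\in BMOA$ and $a,z,w\in\D$.

(i) $(1-|z|^2)|f'(z)|\le\|f\|_*$ and $|f(z)-f(w)|\le d(z,w)\|f\|_*$.

(ii) Every analytic $h$ satisfies $\|h\|\le2\|h\|_\infty$ and $\|h\|_*\le\sqrt2\,\sup|\im h|$.

(iii) There is an absolute $c>0$ such that $\int\exp(c|T[f,a]|)\dd m\lesssim1$ if $\|f\|_*\le1$. In particular, $\|T[f,a]\|_4\lesssim\|f\|_*$.

(iv) The pairing $\int k\overline f\dd m$, defined first for $k\in H^2$, identifies $BMOA$ with the dual of $H^1$, with equivalent norms.

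(v) $\|T[f\circ\varphi,a]\|_2\lesssim\|\varphi_a\|_2\|T[f,\varphi(a)]\|_2$. In particular, $\|f\circ\varphi\|_*\lesssim\|f\|_*$.
\end{lemma}

Let $\mathrm dA$ be normalized area measure on $\D$ and $\gr_a=-2\log|\sigma_a|$. The Littlewood--Paley identity reads $\|T[f,a]\|_2^2=\int|f'|^2\gr_a\dd A$. Let $X$ be the space of measurable functions $h$ on $\D$ with
$$\|h\|_X^2=\sup_{a\in\D}\int_\D|h|^2\gr_a\dd A<\infty,$$
so that $\|f'\|_X=\|f\|_*$. The next lemma is also standard.

\begin{lemma}\label{lem_X}
(i) For $h\in X$, $k\in H^2$ and $a\in\D$,
$$\int_\D|k|^2|h|^2\gr_a\dd A\lesssim\|h\|_X^2\|k\circ\sigma_a\|_2^2.$$

(ii) There is a bounded linear map $\Pi\colon X\to BMOA$ with $\Pi f'=f-f(0)$ for all $f\in BMOA$.
\end{lemma}

\begin{proof}
(i) A change of variable reduces this to $a=0$. For $b\in\D$ we have $|\sigma_b'|\gr_0\lesssim\gr_0$ on $\{|z|\le\frac12\}$, and $|\sigma_b'|\gr_0\lesssim1-|\sigma_b|^2\le\gr_b$ elsewhere. Hence $\int|\sigma_b'||h|^2\gr_0\dd A\lesssim\|h\|_X^2$, and Carleson's embedding theorem applies.

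(ii) Write $k\in H^1$ as $k_1k_2$ with $\|k_1\|_2^2=\|k_2\|_2^2=\|k\|_1$. By the product rule, the Cauchy--Schwarz inequality and (i), we get $\int|k'h|\gr_0\dd A\lesssim\|h\|_X\|k\|_1$. Let $\Pi h\in BMOA$ represent the functional $k\mapsto\int k'\overline h\gr_0\dd A$. The formula for $\Pi f'$ is the polarized Littlewood--Paley identity.
\end{proof}

In order to treat both parts of the norm together, put $S[f,a]=T[f,a]$ for $a\ne0$ and $S[f,0]=f\circ\sigma_0$. Then $\sup_a\|S[f,a]\|_2\le\|f\|\le2\sup_a\|S[f,a]\|_2$ and
\begin{align}\label{eq_M}
M(B)\asymp\sup_{a\in\D}|\psi_B(a)|\|\varphi_a\|_2+\sup_{a\in\D}L\big(B(\varphi(a))\big)\|S[\psi_B,a]\|_2.
\end{align}
For $u\in BMOA$ we also write
$$N(u)=\|u\|+\sup_{a\in\D}|u(a)|\|\varphi_a\|_2.$$
Since $L\ge\log2$, we have $N(\psi_B)\lesssim M(B)$. We need four estimates for products. The first uses the same splitting as \cite{lai} and \cite{LL}.

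\begin{lemma}\label{lem_prod}
Let $u,g\in BMOA$ and $a\in\D$, and let $H\in H^\infty$ with $\|H\|_\infty\le1$.

(i) $\|S[u\cdot(g\circ\varphi),a]-g(\varphi(a))S[u,a]\|_2\lesssim N(u)\|g\|_*$.

(ii) $\|u\cdot(g\circ\varphi)'\|_X\lesssim N(u)\|g\|_*$.

(iii) $\|S[u\cdot(H\circ\varphi),a]\|_2\lesssim\|S[u,a]\|_2+|u(a)|\|\varphi_a\|_2(1-|H(\varphi(a))|^2)^{1/2}$, and the same holds with $T$ in place of $S$.

(iv) $|u(a)|\,\|T[H,a]\|_2\le\|T[uH,a]\|_2+\|T[u,a]\|_2$.
\end{lemma}

\begin{proof}
The function in (i) equals $u(a)T[g\circ\varphi,a]+T[u,a]\,T[g\circ\varphi,a]$, so (i) follows from H\"older's inequality and Lemma \ref{lem_known} (iii) and (v). For (ii), write $u=u(a)+(u-u(a))$. Lemma \ref{lem_X} (i) gives
$$\int_\D|u|^2|(g\circ\varphi)'|^2\gr_a\dd A\lesssim|u(a)|^2\|T[g\circ\varphi,a]\|_2^2+\|g\circ\varphi\|_*^2\|T[u,a]\|_2^2,$$
and we apply Lemma \ref{lem_known} (v). Part (iv) follows from the identity
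$$T[uH,a]=(H\circ\sigma_a)T[u,a]+u(a)T[H,a].$$
The same identity with $H\circ\varphi$ in place of $H$ gives (iii) for $T$, by Lemma \ref{lem_known} (v) and the inequality $\|T[H,w]\|_2^2\le1-|H(w)|^2$. The remaining case of $S[\,\cdot\,,0]$ is trivial.
\end{proof}

The next lemma explains the factor $L(B(\varphi(a)))$ in $M(B)$. The identity at the start of its proof is well known; see \cite{dya}.

\begin{lemma}\label{lem_div}
Let $B\in\Bl_n$ and let $f=Bg\in BMOA$, where $g$ is analytic. Then $\|g\|_*\le\|f\|_*$ and $|g(w)|\lesssim L(B(w))\|f\|_*$ for $w\in\D$.
\end{lemma}

\begin{proof}
We may assume that $\|f\|_*=1$. Put $b=B(w)$. As $|f|=|g|$ on $\partial\D$,
$$\|T[f,w]\|_2^2=\|T[g,w]\|_2^2+(1-|b|^2)|g(w)|^2.$$
This gives the first claim, and the second one when $|b|\le\frac12$. Suppose that $|b|>\frac12$. The function $k=|1-\overline b\,B\circ\sigma_w|^2/(1-|b|^2)$ is a probability density on $\partial\D$. On the circle, $f|1-\overline bB|^2$ agrees with the $H^2$ function $g(B-b)(1-\overline bB)$, which vanishes at $w$. Hence $\int(f\circ\sigma_w)k\dd m=0$, and $|f(w)|\le\int|T[f,w]|k\dd m$. By Jensen's inequality and Lemma \ref{lem_known} (iii),
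$$\exp(c|f(w)|)\le\int\exp(c|T[f,w]|)\,k\dd m\lesssim\frac1{1-|b|^2}.$$
Thus $|g(w)|\le2|f(w)|\lesssim L(b)$.
\end{proof}

From now on we write $s_n(W)=\min\{c_n(W),d_n(W)\}$. Our lower bounds rest on Borsuk's theorem, in the way that is usual in the theory of widths \cite{pin}.

\begin{lemma}\label{lem_borsuk}
Let $W$ be bounded on $BMOA$ and $s_n(W)<\varepsilon$. Let $\Sigma$ be the unit sphere of a complex normed space of finite dimension at least $2n$, and let $F_1,F_2\colon\Sigma\to BMOA$ be continuous odd maps with values of norm at most $C$. Then $\|WF_1(x)\|\le C\varepsilon$ and $\|WF_2(x)\|\le C\varepsilon$ for some $x\in\Sigma$.
\end{lemma}

\begin{proof}
By Borsuk's theorem every continuous odd map $\Sigma\to\mathbb C^{2n-2}$ has a zero. If $c_n(W)<\varepsilon$, take $E$ of codimension less than $n$ with $\|W|_E\|<\varepsilon$, and apply this to $(F_1+E,F_2+E)$. If $d_n(W)<\varepsilon$, take $E$ of dimension less than $n$ with $\operatorname{dist}(WF_i(x),E)<C\varepsilon$ for all $x$. A partition of unity gives continuous maps $y_i\colon\Sigma\to E$ with $\|WF_i(x)-y_i(x)\|<C\varepsilon$. Their odd parts satisfy the same inequality and have a common zero.
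\end{proof}

The following construction is a variant of the interpolation formula of Jones \cite{jon}; see also \cite{VGK}. We shall use it both for crowded points, with $t_j=2$, and for distant points, with large $t_j$.

\begin{lemma}\label{lem_interp}
Let $w_1,\dots,w_k\in\D$ be distinct and let $t_1,\dots,t_k\ge2$. There are $p_j\in H^\infty$ such that $\sum_j|p_j|\le1$ on $\D$, $p_j(w_i)=0$ for $i\ne j$, and
$$p_j(w_j)\ge\frac{t_j-1}{t_j+1}\prod_{i\ne j}\rho(w_i,w_j)^{2t_it_j}.$$
\end{lemma}

\begin{proof}
We transfer the problem to the upper half-plane, write $w_j=x_j+\mathrm iy_j$ and $Y_j=t_jy_j$, and number the points so that $Y_1\le\dots\le Y_k$. Put
$$U_j(z)=\frac{(Y_j^2-y_j^2)^{1/2}}{z-x_j+\mathrm iY_j},\qquad V_j(z)=\frac{z-w_j}{z-x_j+\mathrm iY_j},$$
$$p_j(z)=U_j(z)^2\prod_{i<j}V_i(z)^2\prod_{i>j}\frac{z-w_i}{z-\overline w_i}.$$
Clearly $p_j(w_i)=0$ for $i\ne j$. The identity
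\begin{align}\label{eq_UV}
|z-x_j+\mathrm iY_j|^2-|z-w_j|^2=Y_j^2-y_j^2+2(Y_j+y_j)\im z
\end{align}
shows that $|U_j|^2\le1-|V_j|^2$. Hence $\sum_j|p_j|\le\sum_j(1-|V_j|^2)\prod_{i<j}|V_i|^2\le1$.

We have $|U_j(w_j)|^2=(t_j-1)/(t_j+1)$. If $i<j$, then $Y_i^2+2(Y_i+y_i)y_j\le4Y_iY_j$. So by \eqref{eq_UV} and Bernoulli's inequality,
$$|V_i(w_j)|^{-2}\le1+\frac{4t_it_jy_iy_j}{|w_i-w_j|^2}\le\Big(1+\frac{4y_iy_j}{|w_i-w_j|^2}\Big)^{t_it_j}=\rho(w_i,w_j)^{-2t_it_j}.$$
A factor with $i>j$ has modulus $\rho(w_i,w_j)$ at $w_j$. It remains to multiply each $p_j$ by a unimodular constant.
\end{proof}

The last lemma is a discrete form of a familiar convolution estimate of Kunze--Stein type on the hyperbolic plane.

\begin{lemma}\label{lem_KS}
If $d(w_i,w_j)\ge1$ for $1\le i<j\le k$, then $\sum_{i,j}\e^{-3d(w_i,w_j)/4}\lesssim k$.
\end{lemma}

\begin{proof}
We again work in the half-plane, with $y_j=\im w_j$. Fix $j$ and move $w_j$ to $\mathrm i$ by a real affine map. The hyperbolic discs of radius $\frac12$ about the points are disjoint, so \eqref{eq_hyp} gives
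\begin{align*}
\sum_i\Big(\frac{y_i}{y_j}\Big)^{1/2}\e^{-3d(w_i,w_j)/4}&\lesssim\int_0^\infty\!\!\int_{\mathbb R}y^{1/2}\Big(\frac{y}{x^2+(1+y)^2}\Big)^{3/4}\frac{\mathrm dx\dd y}{y^2}\\
&\lesssim\int_0^\infty\frac{\mathrm dy}{y^{3/4}(1+y)^{1/2}}<\infty.
\end{align*}
Now sum over $j$ and use $(y_i/y_j)^{1/2}+(y_j/y_i)^{1/2}\ge2$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec_thm1}

In this section $W=\wco$ is bounded and non-zero, $n\ge1$ and $\varepsilon>s_n(W)$. We write $M_n=\inf_{B\in\Bl_n}M(B)$. The proof is divided into six lemmas. The first two produce a Blaschke product $B$ with $N(\psi_B)\lesssim\varepsilon$. The third produces a finite set which controls the logarithmic term, and the fourth compares $M_n$ with $s_n(W)$. The last two construct an approximating operator of finite rank.

\begin{lemma}\label{lem_alpha}
(i) Let $z_1,\dots,z_{4n}\in\D$, $w_j=\varphi(z_j)$ and $\delta_j=\prod_{i\ne j}\rho(w_i,w_j)$. Then $\min_j\alpha(z_j)\delta_j^{16}\lesssim\varepsilon$.

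(ii) There is $B_1\in\Bl_{64n}$ such that $\alpha(a)|B_1(\varphi(a))|\lesssim\varepsilon$ for all $a\in\D$.
\end{lemma}

\begin{proof}
(i) We may assume that the $w_j$ are distinct. Take $p_j$ from Lemma \ref{lem_interp} with $t_j=2$, so that $p_j(w_j)\ge\delta_j^8/3$. Apply Lemma \ref{lem_prod} (iv) with $u=p_j\circ\varphi$, $H=\sigma_{w_j}\circ\varphi$ and $a=z_j$. Since $T[H,z_j]=\varphi_{z_j}$, one of the two choices $\theta_j=p_j$ and $\theta_j=\sigma_{w_j}p_j$ satisfies
\begin{align}\label{eq_theta}
\|T[\theta_j\circ\varphi,z_j]\|_2\ge\tfrac12\,p_j(w_j)\|\varphi_{z_j}\|_2.
\end{align}
Let $\Theta=\sum_j\pm\theta_j$ with independent random signs. Then $\|\Theta\|_\infty\le1$. Because $\max\{\|y+x\|,\|y-x\|\}\ge\|x\|$ in any normed space, for each $j$ the inequality \eqref{eq_theta} holds with $\Theta$ in place of $\theta_j$ with probability at least $\frac12$. We can therefore fix the signs so that it holds for all $j$ in a set $J$ with $\#J\ge2n$.

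For $x$ in the unit sphere of $\ell^\infty(J)$ put $f_x=\sum_{j\in J}x_jp_j$. Both $f_x$ and $\Theta f_x$ have norm at most $2$ in $BMOA$. By Lemma \ref{lem_borsuk} there is $x$ with $\|Wf_x\|\le2\varepsilon$ and $\|W(\Theta f_x)\|\le2\varepsilon$. Choose $j\in J$ with $|x_j|=1$. Lemma \ref{lem_prod} (iv), now with $u=Wf_x$ and $H=\Theta\circ\varphi$, yields
$$\tfrac12\,\alpha(z_j)p_j(w_j)^2\le|(Wf_x)(z_j)|\,\|T[\Theta\circ\varphi,z_j]\|_2\le4\varepsilon.$$

(ii) We use weighted Fekete points. We may assume that $\varphi$ is non-constant. Lemma \ref{lem_prod} (iv) shows that $\alpha(a)\le\|W\sigma_{\varphi(a)}\|+\|W1\|\le3\|W\|$. Hence
$$\prod_{j=1}^{4n}\alpha(z_j)\prod_{i<j}\rho(\varphi(z_i),\varphi(z_j))^{16}$$
has a finite positive supremum over $\D^{4n}$. Choose points at which it exceeds half of this supremum. Let $j$ attain the minimum in (i), and put $B_1=\prod_{i\ne j}\sigma_{w_i}^{16}$. Replacing $z_j$ by an arbitrary $a\in\D$, we see that $\alpha(a)|B_1(\varphi(a))|\le2\alpha(z_j)\delta_j^{16}\lesssim\varepsilon$.
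\end{proof}

The idea of applying Borsuk's theorem to a sphere of Blaschke products, as we do next, is due to Fisher and Micchelli \cite{FM}.

\begin{lemma}\label{lem_B}
There is $B\in\Bl_{66n}$ such that $N(\psi_B)\lesssim\varepsilon$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of polynomials $q$ of degree less than $2n$ with $\|q\|_2=1$. The inner factor
$$I_q(z)=q(z)\exp\Big(-\int\frac{\xi+z}{\xi-z}\log|q(\xi)|\dd m(\xi)\Big)$$
is a possibly constant Blaschke product of degree less than $2n$, and $I_{-q}=-I_q$. The map $q\mapsto\log|q|$ is continuous from $\Sigma$ into $L^1(m)$, as one sees by splitting $q$ into linear factors. So $q\mapsto I_q$ is continuous for locally uniform convergence.

Let $B_1$ be as in Lemma \ref{lem_alpha}. For $0<r<1$ the map $q\mapsto B_1I_q(r\,\cdot)$ is odd and continuous into $H^\infty$. By Lemma \ref{lem_borsuk} there is $q_r\in\Sigma$ with $\|W(B_1I_{q_r}(r\,\cdot))\|\le2\varepsilon$. Let $r\to1$ along a sequence for which $q_r$ converges to some $q\in\Sigma$, and put $B=B_1I_q$. The norm of $BMOA$ is lower semicontinuous under locally uniform convergence, so $\|\psi_B\|=\|WB\|\le2\varepsilon$. Moreover, $|\psi_B(a)|\|\varphi_a\|_2\le\alpha(a)|B_1(\varphi(a))|\lesssim\varepsilon$.
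\end{proof}

We fix this $B$ and put $u=\psi_B$ and $v(a)=\|S[u,a]\|_2$. Thus $v(a)\le N(u)\lesssim\varepsilon$, and $v(0)>0$.

\begin{lemma}\label{lem_Z}
There is a non-empty set $Z\subset\D$ with $\#Z<140n$ such that
$$v(a)\,d(\varphi(a),Z)\lesssim\varepsilon\quad\text{for all }a\in\D.$$
\end{lemma}

\begin{proof}
Let $K$ be a large absolute constant, to be fixed below. The implied constants in this proof do not depend on $K$. For those $a$ with $v(a)>0$ put $R(a)=K\varepsilon/v(a)$, so that $R(a)\gtrsim K$, and let $\Delta(a)$ be the open hyperbolic disc with centre $\varphi(a)$ and radius $12R(a)$.

Choose $z_1,z_2,\dots$ successively, for as long as possible, as follows. Among the points $a$ for which $\Delta(a)$ misses $\Delta(z_1),\dots,\Delta(z_{j-1})$, let $z_j$ be one at which $R$ is at most twice its infimum over these points. Write $w_j=\varphi(z_j)$ and $R_j=R(z_j)$.

Suppose that fewer than $140n$ points are obtained, and let $Z$ be the set of the $w_j$. Every $\Delta(a)$ meets some $\Delta(z_j)$, and for the first such $j$ we have $R_j\le2R(a)$. Then $v(a)d(\varphi(a),Z)\le36v(a)R(a)=36K\varepsilon$, as required.

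It remains to show that for large $K$ we cannot obtain points $z_1,\dots,z_{140n}$. Suppose that we can. Since $d(w_i,w_j)\ge12(R_i+R_j)$ for $i\ne j$,
$$E_j:=8\sum_{i\ne j}\e^{R_i+2R_j-d(w_i,w_j)}\le8\e^{-R_j}\sum_i\e^{-3d(w_i,w_j)/4}.$$
By Lemma \ref{lem_KS} the mean of the $E_j$ is at most $\frac12$ when $K$ is large. Then $J=\{j:E_j\le1\}$ has at least $70n$ elements. Take $p_j$ from Lemma \ref{lem_interp} with $t_j=\e^{R_j}$. For $j\in J$, \eqref{eq_hyp} gives
$$p_j(w_j)\ge(1-2\e^{-R_j})\exp(-\e^{-R_j}E_j)\ge1-3\e^{-R_j}.$$
Put $\ell_j=-\log(1-p_j)$ for $j\in J$. Then $\ell_j(w_i)=0$ for $i\ne j$, and for large $K$,
$$\ell_j(w_j)\ge R_j-\log3\ge R_j/2.$$
Also $|\im\ell_j|\le\arcsin|p_j|\le\frac\pi2|p_j|$, whence $\sum_j|\im\ell_j|\le\frac\pi2$. For $x\in\ell^\infty(J)$ let $f_x=\sum_{j\in J}x_j\ell_j$. Splitting $x$ into real and imaginary parts and using Lemma \ref{lem_known} (ii), we get $\|f_x\|_*\lesssim\|x\|_\infty$.

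The vectors $x$ for which $f_x$ is divisible by $zB$ form a space of dimension at least $70n-66n-1\ge2n$, and on this space $\|f_x\|=\|f_x\|_*$. By Lemma \ref{lem_borsuk} it contains a unit vector $x$ with $\|Wf_x\|\lesssim\varepsilon$. Write $f_x=Bg$. Then $Wf_x=u\cdot(g\circ\varphi)$, and $\|g\|_*\lesssim1$ by Lemma \ref{lem_div}. Choose $j\in J$ with $|x_j|=1$. As $|g(w_j)|\ge|f_x(w_j)|\ge R_j/2$, Lemma \ref{lem_prod} (i) shows that
$$K\varepsilon/2\le|g(w_j)|v(z_j)\lesssim\|Wf_x\|+N(u)\|g\|_*\lesssim\varepsilon.$$
This is false for a sufficiently large absolute $K$.
\end{proof}

\begin{lemma}\label{lem_M}
We have $M_{206n}\lesssim s_n(W)$ and $c_{n+1}(W)\lesssim M_n$.
\end{lemma}

\begin{proof}
Take $Z$ from Lemma \ref{lem_Z} and let $H=\prod_{w\in Z}\sigma_w$. Then $BH\in\Bl_{206n}$ and $\psi_{BH}=u\cdot(H\circ\varphi)$, so the first term of \eqref{eq_M} for $BH$ is at most $N(u)$. Let $b=\varphi(a)$. By \eqref{eq_hyp},
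$$L((BH)(b))\le L(H(b))\le\log2+d(b,Z).$$
Since $L(w)(1-|w|^2)^{1/2}$ is bounded on $\D$, Lemma \ref{lem_prod} (iii) gives
$$L((BH)(b))\|S[\psi_{BH},a]\|_2\lesssim v(a)(1+d(b,Z))+N(u)\lesssim\varepsilon.$$
Hence $M(BH)\lesssim\varepsilon$, and the first claim follows on letting $\varepsilon$ decrease to $s_n(W)$.

For the second claim let $B_0\in\Bl_n$ be arbitrary. The functions $f=B_0g\in BMOA$ with $g$ analytic form a closed subspace of codimension at most $n$. For these $Wf=\psi_{B_0}\cdot(g\circ\varphi)$, and Lemmas \ref{lem_prod} (i) and \ref{lem_div} yield
$$\|S[Wf,a]\|_2\lesssim\Big(L\big(B_0(\varphi(a))\big)\|S[\psi_{B_0},a]\|_2+N(\psi_{B_0})\Big)\|f\|_*\lesssim M(B_0)\|f\|.$$
Taking the supremum over $a$ completes the proof.
\end{proof}

To estimate $a_n(W)$ we need a linear way of recovering a function from finitely many of its values. We enlarge $Z$ by a net of the thick part of its hyperbolic convex hull. This costs only a bounded factor, because the area of a hyperbolic polygon is controlled by the number of its vertices.

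\begin{lemma}\label{lem_hull}
For every finite non-empty $Z\subset\D$ there are a set $Z'\subset\D$ with $\#Z'\lesssim\#Z$ and a Borel map $\chi\colon\D\to Z'$ with the following property. Let $b\in\D$, and let $\nu$ be a positive measure on $\D$ such that $\int|k\circ\sigma_b|^2\dd\nu\le\Lambda\|k\|_2^2$ for all $k\in H^2$. Then for all $g\in BMOA$,
$$\int_\D|g-g\circ\chi|^2\dd\nu\lesssim\big(\Lambda+d(b,Z)^2\nu(\D)\big)\|g\|_*^2.$$
\end{lemma}

\begin{proof}
All geometric terms in this proof refer to the metric $d$. After adding at most two points we may assume that $Z$ does not lie on a geodesic. Its convex hull $\Omega$ is then a compact polygon with vertices in $Z$, whose area is less than $\pi\#Z$ by the Gauss--Bonnet formula.

Let $r_0<1$ be the inradius of the isosceles triangle with base $2$ and height $1$. Call a point \emph{thick} if the disc of radius $r_0$ about it lies in $\Omega$. Let $Z'$ be the union of $Z$ and a maximal set of thick points with mutual distances at least $2r_0$. Comparing areas, we get $\#Z'\lesssim\#Z$. Write $D(x)=d(x,Z')$, so that $D\le2$ at thick points. Let $p\colon\D\to\Omega$ be the nearest point projection, which is $1$-Lipschitz. Let $\chi(w)$ be the point of $Z'$ nearest to $p(w)$, with ties broken by a fixed ordering of $Z'$.

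By applying $\sigma_b$ to all these objects we may assume that $b=0$. We also assume that $\|g\|_*\le1$, and note that $\nu(\D)\le\Lambda$. Put $\delta=d(0,Z)$ and $o=p(0)$. Then $d(0,o)\le\delta$ and $D(o)\le2\delta$. By Lemma \ref{lem_known} (i),
\begin{align}\label{eq_split}
|g(w)-g(\chi(w))|\le|g(w)-g(p(w))|+D(p(w)).
\end{align}

We use two standard properties of projections. If $y$ is the point of a closed convex set nearest to $w$, and $x$ is another point of the set, then the angle at $y$ between $w$ and $x$ is at least $\pi/2$, unless $w=y$. The law of cosines gives
\begin{align}\label{eq_cosh}
\cosh d(w,x)\ge\cosh d(w,y)\cosh d(y,x).
\end{align}
Secondly, there is an absolute constant $C_1$ such that
\begin{align}\label{eq_pass}
d(p(w),[0,w])\le C_1\quad\text{whenever }d(p(w),o)\ge1.
\end{align}
To see this, map $\D$ onto the half-plane so that $p(w)$ goes to $\mathrm i$ and $o$ goes to $\mathrm is$ with $s\ge\e$. By the angle property, $w$ goes into $\{|z|\le1\}$ and $0$ goes into $\{|z|\ge\e\}$. A geodesic segment joining these two sets crosses $\{|z|=2\}$ within a bounded distance of $\mathrm i$.

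\emph{The first term of \eqref{eq_split}.} Let $g^*(w)=\max_{0\le r\le1}|g(rw)-g(0)|$. We use \eqref{eq_pass} if $d(p(w),o)\ge1$, and the inequality $d(0,p(w))\le\delta+1$ otherwise. In both cases
$$|g(w)-g(p(w))|\lesssim g^*(w)+1+\delta.$$
The function $g^*$ is subharmonic, so it is majorized by the Poisson integral of the radial maximal function of $g-g(0)$. By the maximal theorem, this Poisson integral is the real part of some $k\in H^2$ with $\|k\|_2\lesssim1$. Therefore
$$\int|g-g\circ p|^2\dd\nu\lesssim\Lambda+\delta^2\nu(\D).$$

\emph{The sides of $\Omega$.} For a side $\Gamma$, let $y_\Gamma$ be the point of $\Gamma$ nearest to $o$. We claim that
\begin{align}\label{eq_sides}
D(y_\Gamma)\le2\delta+3\qquad\text{and}\qquad\sum_{\Gamma:\ \operatorname{length}(\Gamma)\ge2}\e^{-d(o,y_\Gamma)}\lesssim1.
\end{align}
If $D(y_\Gamma)>2\delta+1$, then $o$ and both ends of $\Gamma$ are at distance more than $1$ from $y_\Gamma$, and $[y_\Gamma,o]$ is perpendicular to $\Gamma$. So $\Omega$ contains an isosceles triangle of height $1$ whose base has length $2$ and midpoint $y_\Gamma$. Its incentre is thick and within distance $1$ of $y_\Gamma$, whence $D(y_\Gamma)\le3$. This proves the first claim.

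On each side of length at least $2$ choose an open segment of length $1$ ending at $y_\Gamma$. The outward normal rays from this segment end in an arc of $\partial\D$ whose harmonic measure at $y_\Gamma$ is a positive absolute constant. By Harnack's inequality its harmonic measure at $o$ is $\gtrsim\e^{-d(o,y_\Gamma)}$. As $p$ is $1$-Lipschitz and maps each such ray to its initial point, rays with different initial points are not asymptotic. Hence the arcs are disjoint, and the second claim follows.

\emph{The second term of \eqref{eq_split}.} For $x\in\D$ let $V(x)=\{w:d(x,[0,w])\le C_1+2\}$. On $V(x)$ we have $|1-\overline xw|\lesssim1-|x|$. Testing the hypothesis with a reproducing kernel of $H^2$ thus gives $\nu(V(x))\lesssim\Lambda\e^{-d(0,x)}$. If $x\in\Gamma$, then two applications of \eqref{eq_cosh} show that
\begin{align}\label{eq_shadow}
\nu(V(x))\lesssim\Lambda\,\e^{-d(o,y_\Gamma)}\e^{-d(y_\Gamma,x)}.
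\end{align}
Let $t\ge4\delta+8$ and $D(p(w))>t$. Then $d(p(w),o)\ge1$, and $p(w)$ is not thick. So $p(w)$ is within distance $1$ of a point $x'$ on some side $\Gamma$, and by \eqref{eq_sides},
$$d(x',y_\Gamma)\ge t-1-(2\delta+3)\ge t/2.$$
In particular, $\Gamma$ has length at least $2$. By \eqref{eq_pass}, $w\in V(x)$ for a point $x\in\Gamma$ whose distance from $y_\Gamma$ is an integer not less than $t/2-1$. Summing \eqref{eq_shadow} over all such points and using \eqref{eq_sides}, we obtain $\nu\{D\circ p>t\}\lesssim\Lambda\e^{-t/2}$. Consequently,
$$\int(D\circ p)^2\dd\nu\lesssim(4\delta+8)^2\nu(\D)+\Lambda\lesssim\Lambda+\delta^2\nu(\D),$$
and the lemma follows from \eqref{eq_split}.
\end{proof}

\begin{lemma}\label{lem_linear}
There is an absolute integer $\kappa$ such that $a_{\kappa n}(W)\lesssim s_n(W)$.
\end{lemma}

\begin{proof}
Let $B$, $u$ and $v$ be as above, let $Z$ come from Lemma \ref{lem_Z}, and let $Z'$ and $\chi$ come from Lemma \ref{lem_hull}. Define
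$$Rg=u(0)g(\varphi(0))+\Pi\big(u'\cdot(g\circ\chi\circ\varphi)\big),\quad g\in BMOA.$$
This is a bounded operator on $BMOA$ of rank at most $\#Z'+1\lesssim n$. Put
$$h_1=u\cdot(g\circ\varphi)',\qquad h_2=u'\cdot\big((g-g\circ\chi)\circ\varphi\big).$$
By Lemma \ref{lem_prod} (ii), $\|h_1\|_X\lesssim\varepsilon\|g\|_*$. To estimate $h_2$, fix $a\in\D$, put $b=\varphi(a)$, and let $\nu$ be the image of $|u'|^2\gr_a\dd A$ under $\varphi$. Then $\nu(\D)=\|T[u,a]\|_2^2\le v(a)^2$. By Lemma \ref{lem_X} (i) and Littlewood's subordination principle,
$$\int|k\circ\sigma_b|^2\dd\nu\lesssim\|u\|_*^2\|k\circ\varphi_a\|_2^2\lesssim\varepsilon^2\|k\|_2^2,\quad k\in H^2.$$
Lemmas \ref{lem_hull} and \ref{lem_Z} now give
$$\int|h_2|^2\gr_a\dd A=\int|g-g\circ\chi|^2\dd\nu\lesssim\big(\varepsilon^2+d(b,Z)^2v(a)^2\big)\|g\|_*^2\lesssim\varepsilon^2\|g\|_*^2.$$
Since $(u\cdot(g\circ\varphi))'=u'\cdot(g\circ\chi\circ\varphi)+h_1+h_2$, it follows from Lemma \ref{lem_X} (ii) that
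\begin{align}\label{eq_R}
\|u\cdot(g\circ\varphi)-Rg\|=\|\Pi(h_1+h_2)\|\lesssim\varepsilon\|g\|_*.
\end{align}

Let $P$ be the orthogonal projection of $H^2$ onto $H^2\ominus BH^2$, which is a subspace of $H^\infty$ of dimension at most $66n$. Write $f=Pf+B\cdot Qf$, so that $Q$ is the Toeplitz operator with symbol $\overline B$. For $f\in BMOA$ and $k\in H^2$,
$$\Big|\int k\,\overline{Qf}\dd m\Big|=\Big|\int Bk\overline f\dd m\Big|\lesssim\|k\|_1\|f\|.$$
Hence $\|Qf\|\lesssim\|f\|$ by Lemma \ref{lem_known} (iv). As $Wf=WPf+u\cdot((Qf)\circ\varphi)$, the estimate \eqref{eq_R} gives $\|W-WP-RQ\|\lesssim\varepsilon$. The rank of $WP+RQ$ is less than $\kappa n$ for an absolute $\kappa$, and we let $\varepsilon$ decrease to $s_n(W)$.
\end{proof}

Since $c_n(W)$ and $d_n(W)$ lie between $s_n(W)$ and $a_n(W)$, Lemma \ref{lem_linear} shows that these four sequences are equivalent. By Lemma \ref{lem_M}, $M_{206n}\lesssim s_n(W)$ and $s_{2n}(W)\lesssim M_n$. This proves Theorem \ref{thm1}.

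\begin{remark}
The choice $B(z)=z^n$ gives the upper estimate in \eqref{eq_ess} together with a rate. Put $\eta_n=\sup_{k\ge n}\|\psi\varphi^k\|_*$. The Taylor coefficients of $\sigma_{\varphi(a)}$ have $\ell^1$ norm at most $3$, so Lemma \ref{lem_prod} (iv) gives $\alpha(a)|\varphi(a)|^n\le4\eta_n$. Where $|\varphi(a)|^n\le\frac12$, the last term of $M(z^n)$ is $\lesssim\eta_n$. Elsewhere we use Lemma \ref{lem_prod} (iii). Thus, for an absolute $\kappa$,
$$a_{\kappa n}(\wco)\lesssim\eta_n+\sup_{|\varphi(a)|^n>1/2}\beta(a)+|\psi(0)||\varphi(0)|^nL(\varphi(0)).$$
\end{remark}

\section{Proof of Theorem \ref{thm2}}\label{sec_thm2}

Let $\psi=1$ and write
$$\mu_n=\inf_{B\in\Bl_n}\sup_{a\in\D}|B(\varphi(a))|\,\|\varphi_a\|_2.$$
Lemma \ref{lem_alpha} (ii) gives $\mu_{128n}\le\mu_{64(n+1)}\lesssim a_{n+1}(C_\varphi)$. The opposite estimate, and with it Theorem \ref{thm2}, follows from Theorem \ref{thm1} and the next lemma.

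\begin{lemma}
If $\psi=1$, then $M_{2n+2}\lesssim\mu_n$.
\end{lemma}

\begin{proof}
Let $\varepsilon>\mu_n$ and choose $B\in\Bl_n$ with $|B(\varphi(a))|\|\varphi_a\|_2\le\varepsilon$ for all $a$. Put $B_0=\sigma_{\varphi(0)}B$ and $F=B_0\circ\varphi$. By Lemma \ref{lem_known} (v), there is an absolute $C>0$ with
\begin{align}\label{eq_F}
|F(a)|\,\|T[F,a]\|_2\le C\varepsilon,\quad a\in\D.
\end{align}

We claim that $\|F\|_*^2\lesssim\varepsilon$. Outside the open set $O=\{|F|^2<\varepsilon\}$ we have $\|T[F,a]\|_2^2\le C^2\varepsilon$ by \eqref{eq_F}. The function $U(a)=|F(a)|^2+\|T[F,a]\|_2^2$ is the Poisson integral of the boundary values of $|F|^2$, and it is at most $(1+C^2)\varepsilon$ on $\D\cap\partial O$. So the function that equals $(U-(1+C^2)\varepsilon)^+$ on $O$ and vanishes elsewhere is bounded and subharmonic on $\D$. Its radial limits are zero almost everywhere, because those of $U-|F|^2$ are. It therefore vanishes identically, which proves the claim.

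Now $T[F^2,a]=2F(a)T[F,a]+T[F,a]^2$, so \eqref{eq_F} and Lemma \ref{lem_known} (iii) give $\|F^2\|_*\lesssim\varepsilon$. The first term of $M(B_0^2)$ is zero and the second is at most $\varepsilon$. The third is the supremum of $L(F(a)^2)\|T[F^2,a]\|_2$. If $|F(a)|\le\frac12$, this quantity is $\lesssim\|F^2\|_*\lesssim\varepsilon$. If $|F(a)|>\frac12$, then $\|\varphi_a\|_2\le2\varepsilon$, and by Lemma \ref{lem_known} (v) it is
$$\lesssim\varepsilon L(F(a)^2)(1-|F(a)|^4)^{1/2}\lesssim\varepsilon.$$
Hence $M(B_0^2)\lesssim\varepsilon$.
\end{proof}

We turn to the corollaries.

\begin{proof}[Proof of Corollary \ref{cor_lp}]
Suppose that $\gamma^*_{\kappa n}>t\ge0$. For at least $\kappa n$ indices $j$ there is a point $a$ with $d(\varphi(a),\zeta_j)\le1$ and $\|\varphi_a\|_2>t$. A hyperbolic disc of radius $3$ contains boundedly many $\zeta_j$. So if $\kappa$ is a large absolute integer, we can select $8n$ of these points whose images $w_i$ have mutual distances at least $1$. By Lemma \ref{lem_KS} and \eqref{eq_hyp}, at least $4n$ of the images satisfy $\prod_{i\ne j}\rho(w_i,w_j)\gtrsim1$. Lemma \ref{lem_alpha} (i), applied to these, gives $t\lesssim a_n(C_\varphi)$. Thus
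\begin{align}\label{eq_low}
\gamma^*_{\kappa n}\lesssim a_n(C_\varphi).
\end{align}

In the other direction, let $\varepsilon>0$ and $k_j=\lfloor\log^+(\gamma_j/\varepsilon)\rfloor$. Every point of $\D$ is within distance $1$ of some $\zeta_j$, and there $|\sigma_{\zeta_j}|^2<1/\e$. Using $B=\prod_j\sigma_{\zeta_j}^{2k_j}$, or $B(z)=z$ if all $k_j$ vanish, we see that
\begin{align}\label{eq_up}
\mu_{2n}\le\e\varepsilon\quad\text{whenever}\quad\sum_j\log^+(\gamma_j/\varepsilon)\le n.
\end{align}
So $\#\{n:\mu_{2n}>\e\varepsilon\}\le\sum_j\log^+(\gamma_j/\varepsilon)$. Integration against $p\varepsilon^{p-1}\dd\varepsilon$ gives $\sum_n\mu_{2n}^p\le p^{-1}\e^p\sum_j\gamma_j^p$. With \eqref{eq_low} and Theorem \ref{thm2} this proves the first assertion.

Under the doubling hypothesis all $\gamma_n^*$ are positive, and $\gamma_k^*\le(2n/k)^s\gamma_n^*$ for some $s$ and all $k\le n$. Hence $\sum_j\log^+(\gamma_j/\gamma_n^*)=O(n)$. By \eqref{eq_up}, $\mu_{\kappa'n}\le\e\gamma_n^*$ for an integer $\kappa'$ depending only on $s$. The second assertion now follows from Theorem \ref{thm2}, \eqref{eq_low} and the doubling hypothesis.
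\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_univ}]
Put $\tau(w)=\operatorname{dist}(w,\partial G)/(1-|w|)$, and let $\tau_n$ be the infimum in the statement. The Schwarz lemma for $\varphi^{-1}$ gives $\tau(\varphi(a))\le2|\varphi_a'(0)|\le2\|\varphi_a\|_2$, so $\tau_n\le2\mu_n$. By Theorems \ref{thm1} and \ref{thm2} it suffices to show that $c_{3n+2}(C_\varphi)\lesssim\tau_n$.

Let $g_G$ be the Green function of $G$. We first check that
\begin{align}\label{eq_green}
\int_{\{w\in G:\,\tau(w)\le t\}}g_G(w,b)\frac{\mathrm dA(w)}{(1-|w|)^2}\lesssim t^2,\quad b\in G,\ 0<t\le\tfrac14.
\end{align}
Let $U(b)$ be the same integral over a compact subset of the domain of integration. The continuous potential $U$ attains its maximum at a point $b$ of this compact set. Let $\Delta$ be the Euclidean disc with centre $b$ and radius $2t(1-|b|)$. The complement of $G$ is connected and unbounded, and it meets the concentric closed disc of half the radius. By Beurling's projection theorem \cite[Ch.~III]{GM}, the harmonic measure of $G\cap\partial\Delta$ at $b$ in $G\cap\Delta$ is at most $1-c$ for an absolute $c>0$. Hence
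$$U(b)\le\int_\Delta g_\Delta(w,b)\frac{\mathrm dA(w)}{(1-|w|)^2}+(1-c)U(b).$$
The last integral is $\lesssim t^2$, which proves \eqref{eq_green}.

Let $B\in\Bl_n$ with $\tau|B|\le\varepsilon$ on $G$. The functions $f\in BMOA$ that are divisible by $B^3$ and vanish at $\varphi(0)$ form a closed subspace of codimension at most $3n+1$. Take such an $f$ with $\|f\|\le1$, and write $f=B^3g$ and $h=Bg$. Then $\|g\|_*,\|h\|_*\le1$ by Lemma \ref{lem_div}, and $f'=B^2(3h'-2Bg')$. Therefore
$$\|T[f\circ\varphi,a]\|_2^2\lesssim\int_G|B|^4\big(|g'|^2+|h'|^2\big)g_G(\cdot,\varphi(a))\dd A.$$
Where $\tau>\frac14$ we have $|B|^4\le16\varepsilon^2$, so this part of the integral is $\lesssim\varepsilon^2(\|g\circ\varphi\|_*^2+\|h\circ\varphi\|_*^2)\lesssim\varepsilon^2$. By Lemma \ref{lem_known} (i) and \eqref{eq_green}, the sets $\{2^{-k-1}<\tau\le2^{-k}\}$ with $k\ge2$ contribute
$$\lesssim\sum_{k\ge2}\min\{1,2^{k+1}\varepsilon\}^4\,4^{-k}\lesssim\varepsilon^2.$$
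Thus $\|C_\varphi f\|\lesssim\varepsilon$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_h2}]
It suffices to prove that
\begin{align}\label{eq_h2}
\|u\cdot(k\circ\varphi)\|_2\lesssim N(u)\|k\|_2,\quad u\in BMOA,\ k\in H^2.
\end{align}
Indeed, $u=\psi$ then gives boundedness on $H^2$. For $u=\psi_B$, with $B$ from Lemma \ref{lem_B}, we find that $\wco$ has norm $\lesssim\varepsilon$ on $BH^2$, and the orthogonal complement of this subspace has dimension at most $66n$.

By the Littlewood--Paley identity, Lemma \ref{lem_X} (i) and subordination, \eqref{eq_h2} reduces to estimating $I=\int|u|^2|(k\circ\varphi)'|^2\gr_0\dd A$. Let $\Delta_j=\{w:d(w,\zeta_j)\le1\}$ and
$$U_j(a)=\int_{\varphi^{-1}(\Delta_j)}|u|^2|(\sigma_{\zeta_j}\circ\varphi)'|^2\gr_a\dd A.$$
By Lemma \ref{lem_prod} (ii), $U_j\lesssim N(u)^2$ on $\D$. We may assume that $\varphi$ is non-constant. Then $-\log|\sigma_{\zeta_j}\circ\varphi|$ is positive and superharmonic, and it exceeds $\frac12$ on $\varphi^{-1}(\Delta_j)$. The maximum principle, applied first to the potentials of compact subsets of $\varphi^{-1}(\Delta_j)$, gives
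$$U_j(0)\lesssim N(u)^2\min\{1,-\log|\zeta_j|\}\lesssim N(u)^2(1-|\zeta_j|).$$
On $\Delta_j$ we have $|\sigma_{\zeta_j}'|\asymp(1-|\zeta_j|)^{-1}$. Using the sub-mean value property of $|k'|^2$, we conclude that
$$I\lesssim N(u)^2\sum_j(1-|\zeta_j|)^3\max_{\Delta_j}|k'|^2\lesssim N(u)^2\int_\D|k'(z)|^2(1-|z|)\dd A(z),$$
which is $\lesssim N(u)^2\|k\|_2^2$.
\end{proof}

\begin{example}\label{ex_cusp}
Let $\varphi$ map $\D$ conformally onto
$$G=\{\tanh(\zeta/2):|\im\zeta|<\omega(\operatorname{Re}\zeta)\},$$
where either $\omega(t)=(1+|t|)^{-s}$ with $s>0$, or $\omega(t)=\exp(-\lambda|t|^q)$ with $\lambda>0$ and $0<q\le1$. In this example constants may depend on $\omega$ and $\varphi$. The function $\tau$ of Corollary \ref{cor_univ} satisfies $\tau(\tanh(\zeta/2))\le C\omega(\operatorname{Re}\zeta)$ on $G$, and $\tau(\tanh(t/2))\ge c\,\omega(t)$ for real $t$. For small $\varepsilon$ put
$$\Phi(\varepsilon)=\int_{\mathbb R}\log^+\frac{\omega(t)}{\varepsilon}\dd t.$$

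By \eqref{eq_cosh}, $-\int_{\mathbb R}\log|\sigma_z(\tanh(t/2))|\dd t\le\int_{\mathbb R}\log\coth(|t|/2)\dd t<\infty$ for all $z\in\D$. So a Blaschke product with $\tau|B|\le c\varepsilon$ on $G$ has degree at least a constant times $\Phi(\varepsilon)$. Conversely, place at each point $\tanh(k/2)$, $k\in\mathbb Z$, a zero whose order is a large fixed multiple of $\lfloor\log^+(\omega(k)/\varepsilon)\rfloor$. This gives a product of degree $O(\Phi(\varepsilon))$ with $\tau|B|=O(\varepsilon)$ on $G$.

In the two cases $\Phi(\varepsilon)$ is of order $\varepsilon^{-1/s}$ and $(\log(1/\varepsilon))^{1+1/q}$, respectively. Corollary \ref{cor_univ} therefore shows that $a_n(C_\varphi)$ is of exact order $n^{-s}$ in the first case. In the second case, for large $n$,
$$\exp\big(-Cn^{q/(q+1)}\big)\le a_n(C_\varphi)\le\exp\big(-cn^{q/(q+1)}\big).$$
For $q=1$ the domain has cusps at $\pm1$ of width comparable to $(1-|w|)^{1+\lambda}$, and we obtain the decay $\exp(-c\sqrt n)$ stated in the introduction.
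\end{example}

\end{document}
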